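\documentclass[12pt]{article}

\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ep}{\varepsilon}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{The sharp threshold for the random Sperner theorem, without containers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Keep each subset of $[n]$ independently with probability $p$. Balogh and Krueger proved that for constant $p>3/4$, with high probability, every largest antichain of the resulting family is a middle layer, and they described the largest antichains for constant $p>1/2$. We give a short, self-contained proof of both theorems which uses no graph containers. We count the edges between two consecutive layers, as in Sperner's original argument, and control the error caused by unequal degrees by averaging it over four steps of a random walk.
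\end{abstract}

\section{Introduction}\label{sec::intro}

Let $\P(n)$ be the family of all subsets of $[n]=\{1,\dots,n\}$, ordered by inclusion. A subfamily is an \emph{antichain} if none of its members contains another. Each \emph{layer} $\binom{[n]}{m}$ is an antichain, and Sperner~\cite{Sper} showed that no antichain is larger than the \emph{middle layers}, those with $m\in\{\floor{n/2},\ceil{n/2}\}$.

For a finite set $V$, write $V_p$ for the random subset that keeps each element independently with probability $p$. An event holds \emph{with high probability (w.h.p.)} if its probability tends to $1$ as $n\to\infty$. The study of antichains in $\P(n)_p$ began with R\'enyi~\cite{Renyi} and was continued by Kohayakawa and Kreuter~\cite{KK} and by Osthus~\cite{Osthus}. Balogh, Mycroft, and Treglown~\cite{BMT}, and independently Collares Neto and Morris~\cite{CNM}, showed that a middle layer is asymptotically largest once $pn\to\infty$. Hamm and Kahn~\cite{HK} showed that it is exactly largest when $p$ is a constant close enough to $1$, and Balogh and Krueger~\cite{BK} found the threshold. The purpose of this paper is to give a simple proof of their theorem.

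\begin{theorem}[Balogh and Krueger]\label{thm::main}
Fix $p>3/4$ and let $X=\P(n)_p$. W.h.p., every largest antichain in $X$ equals $X\cap\binom{[n]}{m}$ for some $m\in\{\floor{n/2},\ceil{n/2}\}$.
\end{theorem}

As observed in~\cite{BK}, the constant $3/4$ cannot be lowered. Let $m=\ceil{n/2}$, and greedily choose at least $\binom{n}{m+1}/n^2$ sets of size $m+1$, no two having a common $m$-subset. Independently, each of them has probability $p(1-p)^{m+1}$ of lying in $X$ while none of its $m$-subsets does. For constant $0<p<3/4$, w.h.p.\ this happens to one of them, so $X\cap\binom{[n]}{m}$ is not even maximal. Taking complements gives the same for $m=\floor{n/2}$.

The proofs in~\cite{HK,BK} bound the probability that some family has too small a shadow in $X$. There are too many families for a direct union bound, so they are approximated in several stages by variants of Sapozhenko's graph containers~\cite{Sap}. Yang~\cite{Yang} recently simplified the last step of the argument in~\cite{BK} and extended it to all constant $p$, but his proof takes the strong container lemma of~\cite{BK} as an input. We do not count or approximate families at all. We check three local properties of $X$, each by the bounded differences inequality, and from them deduce Hall's condition deterministically.

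The same argument gives the second theorem of~\cite{BK}. The \emph{inner neighbors} of $v\in\P(n)$ are its subsets of size $|v|-1$ if $|v|>n/2$, and its supersets of size $|v|+1$ if $|v|<n/2$. A set $v\in X$ with $|v|\ne n/2$ is \emph{nearly isolated} if at most one of its inner neighbors lies in $X$.

\begin{theorem}[Balogh and Krueger]\label{thm::hit}
Fix $1/2<p<1$ and let $X=\P(n)_p$. W.h.p.\ there is $m\in\{\floor{n/2},\ceil{n/2}\}$ such that, in every largest antichain in $X$, each member has size $m$ or is a nearly isolated set of size $m\pm1$.
\end{theorem}

Along the way we also recover Yang's result~\cite{Yang} that, for every constant $p>0$, w.h.p.\ each largest antichain lies in three consecutive layers.

Following~\cite{HK,BK}, we reduce to a statement about two layers. Let $M=M_k$ be the containment graph between $L_k=\binom{[2k-1]}{k}$ and $L_{k-1}=\binom{[2k-1]}{k-1}$. It is $k$-regular, and its vertex set $V$ has size at most $4^k$. The \emph{ball} of radius $\rho$ around a set $w\subseteq[2k-1]$ consists of the sets $v$ with $|v\triangle w|\le\rho$. The next theorem takes the place of the two-layer expansion theorem of~\cite{BK}, which we neither use nor reprove.

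\begin{theorem}\label{thm::2-layers}
Fix $p>0$ and let $X=V_p$. There are constants $\ep,K>0$ such that the following hold with probability $1-e^{-\Omega(k)}$, where
\[ Z=\big\{v\in V:\ \big||N(v)\cap X|-pk\big|>\ep k\big\} \]
is the set of \emph{atypical} vertices.
\begin{enumerate}[label=(\alph*)]
\item Every ball of radius $6$ contains at most $K$ vertices of $Z$.
\item Let $A\subseteq L_k\setminus Z$ be nonempty. Suppose that $|X\setminus(A\cup N(A))|\ge p|V|/3$, and that every ball of radius $5$ contains at most $K$ vertices of $A\setminus X$. Then
\[ |(N(A)\cap X)\setminus N(Z)|>|A| . \]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm::main} needs only the case $A\subseteq X$. The constants $3/4$ and $1/2$ do not appear in Theorem~\ref{thm::2-layers}; they come from two first moment calculations in Section~\ref{sec::reduction}.

\subsection{Proof idea}\label{sec::idea}

For $S\subseteq V$, let $e(S,\overline S)$ be the number of edges of $M$ between $S$ and $\overline S=V\setminus S$. The only isoperimetric fact we need is the standard bound for edge-transitive graphs (compare~\cite{BS}).

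\begin{lemma}\label{lem::iso}
Every $S\subseteq V$ satisfies $e(S,\overline S)\ge |S||\overline S|/(2|V|)$.
\end{lemma}

\begin{proof}
By alternately deleting and adding elements, we can join any $u,v\in V$ by a path of length $|u\triangle v|<2k$. Choose $u$ and $v$ independently and uniformly, and then a uniformly random shortest path between them. The permutations of $[2k-1]$ act transitively on the $k|V|/2$ edges, so each edge is used with probability at most $4/|V|$. With probability $2|S||\overline S|/|V|^2$ exactly one of $u,v$ is in $S$, and then the path uses an edge between $S$ and $\overline S$. Hence $2|S||\overline S|/|V|^2\le 4e(S,\overline S)/|V|$.
\end{proof}

Let $T$ be the transition matrix of the simple random walk on $M$, so that $(Tf)(v)$ is the average of $f$ over $N(v)$. For $Y\subseteq V$, define the \emph{degree error}
\[ r_Y(v)=\mathbf 1_Y(v)\left(\frac{|N(v)\cap Y|}{k}-p\right). \]
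Take $A\subseteq Y\cap L_k$, put $G=N(A)\cap Y$, and let $b$ be the number of edges between $G$ and $Y\setminus A$. Every edge from $A$ to $Y$ ends in $G$, so $b=\sum_{v\in G}|N(v)\cap Y|-\sum_{v\in A}|N(v)\cap Y|$. In other words,
\begin{equation}\label{eq::count}
\frac bk=p\,(|G|-|A|)+\sum_{v\in G}r_Y(v)-\sum_{v\in A}r_Y(v).
\end{equation}
If $r_Y$ were zero and $b$ positive, we would get $|G|>|A|$. But for $Y=X$ the error $r_Y$ is typically of order $k^{-1/2}$, while $b/k$ may be of order $|A|/k$, so we cannot bound the sums term by term.

Instead we replace $r_Y$ by its average $T^4r_Y$, which turns out to be $o(1/k)$ at every vertex. To allow for the removal of atypical vertices, we prove this for all $Y$ that are \emph{close} to $X$, meaning that every ball of radius $5$ contains at most $k^{3/2}$ vertices of $X\triangle Y$.

\begin{lemma}[Smoothing lemma]\label{lem::smooth}
Fix $p>0$ and let $X=V_p$. With probability $1-e^{-\Omega(k)}$, every $Y\subseteq V$ close to $X$ satisfies $\|T^4r_Y\|_\infty=O(k^{-5/4})$.
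\end{lemma}

Averaging changes the right side of~\eqref{eq::count} only by boundary terms. These are measured in $M$, whereas $b$ counts only boundary edges inside $Y$. The second lemma shows that the two are comparable if we distribute the vertices outside $Y$ sensibly between the two sides. For a $2$-coloring of $Y\subseteq V$, a \emph{cut edge} is an edge of $M$ whose ends lie in $Y$ and have different colors.

\begin{lemma}[Extension lemma]\label{lem::extend}
Fix $p>0$ and let $X=V_p$. There is a constant $C=C(p)$ such that the following holds with probability $1-e^{-\Omega(k)}$. Let $Y\subseteq W\subseteq V$, where $Y$ contains a set close to $X$ and every vertex of $W$ has at least $pk/2$ neighbors in $Y$. Then every $2$-coloring of $Y$ with $b$ cut edges extends to a $2$-coloring of $W$ with at most $Cb$ cut edges.
\end{lemma}

Both ideas have precedents elsewhere. Bounding the effect of smoothing on an indicator function by the size of its boundary is the idea of Ledoux's proof of Buser's inequality~\cite{Ledoux}, and Ambrosio, Stra, and Trevisan~\cite{AST} smooth a random point set in order to match it. The extension lemma routes around missing vertices along short cycles, in the spirit of the work of H\aa stad, Leighton, and Newman~\cite{HLN} on faulty hypercubes and of the path comparison method of Diaconis and Saloff-Coste~\cite{DSC}.

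\subsection{Terminology}\label{sec::terms}

Throughout, $p$ is fixed, $n$ and $k$ are large, and implied constants may depend on $p$. We write $N(A)$ for the set of vertices of $M$ with a neighbor in $A$. Two distinct vertices of $M$ have at most one common neighbor. Norms and inner products of functions on $V$ are taken with respect to counting measure. The matrix $T$ is symmetric and stochastic, so it does not increase $\|\cdot\|_1$ or $\|\cdot\|_2$.

Our one tool for concentration is the bounded differences inequality~\cite{McD}: if $F$ is a function of independent random variables, and changing the variable indexed by $z$ changes $F$ by at most $c(z)$, then for $s>0$,
\begin{equation}\label{eq::McD}
\Pr\big(|F-\mathbb EF|\ge s\big)\le 2\exp\big(-2s^2/\|c\|_2^2\big).
\end{equation}

Section~\ref{sec::reduction} derives Theorems~\ref{thm::main} and~\ref{thm::hit} from Theorem~\ref{thm::2-layers}. Sections~\ref{sec::atypical}, \ref{sec::smooth}, and~\ref{sec::extend} prove Theorem~\ref{thm::2-layers}(a), Lemma~\ref{lem::smooth}, and Lemma~\ref{lem::extend}, respectively, and Section~\ref{sec::use} combines them to prove Theorem~\ref{thm::2-layers}(b).

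\section{Theorem~\ref{thm::2-layers} implies Theorems~\ref{thm::main} and~\ref{thm::hit}}\label{sec::reduction}

As in~\cite{HK,BK}, we view each pair of consecutive layers as part of some $M_k$ and push an antichain toward the middle. Write $X=\P(n)_p$ as $\widetilde X\cap\P(n)$, where $\widetilde X=\P(2n)_p$. For $(n+1)/2\le k\le n$, every $v\in\binom{[n]}{k}$ is a vertex of $M_k$, and its neighbors there are exactly its inner neighbors. W.h.p., for all these $k$:
\begin{itemize}
\item the conclusions of Theorem~\ref{thm::2-layers} hold for $\widetilde X\cap V(M_k)$, whose atypical set we call $Z_k$;
\item each of $L_k$ and $\{v\in V(M_k):2k-1\in v\}$ contains at least $p|V(M_k)|/3$ members of $\widetilde X$.
\end{itemize}
The second item follows from~\eqref{eq::McD}, since each of the two sets is exactly half of $V(M_k)$. We assume both items for $X$, and also for $\{[n]\setminus v:v\in X\}$, which has the same distribution.

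Call $v\in X$ with $|v|\ne n/2$ \emph{thin} if at most $K+1$ of its inner neighbors lie in $X$. As $v$ has more than $n/2$ inner neighbors, the expected number of thin sets is at most
\begin{equation}\label{eq::thin}
2^n\,n^{K+1}(1-p)^{n/2-K-1}.
\end{equation}

Let $B$ be a largest antichain in $X$, let $B_i=B\cap\binom{[n]}{i}$, and let $j$ be the largest size of a member of $B$. Say that $k$ is \emph{light} if $2k-1>n$, or if $2k-1=n$ and $|B_k|\le|B_{k-1}|$. A $(j-1)$-subset of $v\in B_j$ is \emph{private} if it lies in no other member of $B_j$.

\begin{lemma}\label{lem::push}
\begin{enumerate}[label=(\roman*)]
\item If $j$ is light, then every $v\in B_j$ lies in $Z_j$, has at most one private subset in $X$, and is thin.
\item The number $j-1$ is not light.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $k=j$ and $A=B_k\setminus Z_k$, and suppose $A\ne\emptyset$. If $2k-1>n$, then $A\cup N(A)$ misses every set containing $2k-1$. If $2k-1=n$, then it misses $B_{k-1}$ and $(X\cap L_k)\setminus B_k$, which together have at least $|X\cap L_k|$ members. In both cases Theorem~\ref{thm::2-layers}(b) applies, so
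\[ G=(N(A)\cap X)\setminus N(Z_k) \]
is larger than $A$. Replace $A$ by $G$ in $B$. A set $u\in G$ is a proper subset of a member of $B$, so it neither equals nor contains a member of $B$. The remaining members of $B$ of size greater than $|u|$ lie in $Z_k$, so they do not contain $u$. We have found a larger antichain, a contradiction. Hence $B_j\subseteq Z_j$.

If $v\in B_j$ had two private subsets in $X$, we could replace $v$ by them and again enlarge $B$. By Theorem~\ref{thm::2-layers}(a), at most $K$ of the $(j-1)$-subsets of $v$ are not private. Thus $v$ is thin.

(ii) Suppose $k=j-1$ is light. Then so is $j$, and (i) applies. Each $v\in B_j$ has a private subset $v'\notin X\cup Z_k$, because at most $3K+1$ of its $k$-subsets are not private or lie in $X\cup Z_k$. The sets $v'$ are distinct, and a ball of radius $5$ contains at most $K$ of them, since the corresponding sets $v\in Z_j$ lie in a ball of radius $6$. Put
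\[ A=(B_k\setminus Z_k)\cup\{v':v\in B_j\}. \]
As $A\cap X\subseteq B_k$ and $N(A)\cap B=\emptyset$, the count in (i) shows that Theorem~\ref{thm::2-layers}(b) applies. So $G$, defined as before, is larger than $A$, which has the same size as $(B_k\setminus Z_k)\cup B_j$. Replacing the latter family by $G$ gives a larger antichain, for the same reasons as in (i).
\end{proof}

Let $m\in\{\floor{n/2},\ceil{n/2}\}$ maximize $|B_m|$. Every $k>m$ is light for $B$, and every $k>n-m$ is light for the antichain $\{[n]\setminus v:v\in B\}$. Applying Lemma~\ref{lem::push} to both antichains, we obtain, for any constant $p>0$:
\begin{equation}\label{eq::structure}
\text{every member of $B\setminus B_m$ has size $m\pm1$ and is thin.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm::main}]
For $p>3/4$ the bound~\eqref{eq::thin} tends to $0$, so w.h.p.\ there are no thin sets. Then $B=B_m$ by~\eqref{eq::structure}, and maximality gives $B=X\cap\binom{[n]}{m}$.
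\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::hit}]
There are at most $2^nn^2$ pairs of sets of equal size with a common inner neighbor, and each pair has at least $n$ inner neighbors in total. The expected number of such pairs with both sets thin is therefore at most $2^nn^{2K+4}(1-p)^{n-2K-2}$, which tends to $0$ for $p>1/2$. So w.h.p.\ there are none. By~\eqref{eq::structure}, all inner neighbors of each $v\in B_{m+1}$ are then private, so $v$ is nearly isolated by Lemma~\ref{lem::push}(i). Taking complements, the same holds for $B_{m-1}$.

It remains to see, for odd $n$, that $m$ does not depend on $B$. By~\eqref{eq::thin} and Markov's inequality, w.h.p.\ there are fewer than $2^{n/2}/n$ thin sets. The sizes of the two middle layers of $X$ are independent and identically distributed binomials with standard deviation $\Theta(2^{n/2}n^{-1/4})$, so by the central limit theorem they w.h.p.\ differ by more than $2^{n/2}/n$. Since $B$ is at least as large as either layer, \eqref{eq::structure} forces $m$ to be the index of the larger one.
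\end{proof}

\section{Atypical vertices}\label{sec::atypical}

From now on we work in $M=M_k$, with $X=V_p$. Part (a) of Theorem~\ref{thm::2-layers} holds for every constant $\ep>0$, with $K=\ceil{4/\ep^2}$. We choose $\ep$ in Section~\ref{sec::use}.

\begin{proof}[Proof of Theorem~\ref{thm::2-layers}(a)]
Fix a set $U$ of $K$ vertices. For $v\in U$, let $N'(v)$ consist of the neighbors of $v$ adjacent to no other vertex of $U$. These sets are disjoint, and each has at least $k-K$ elements. If $v\in Z$, then $|N'(v)\cap X|$ differs from its mean by at least $\ep k-K\ge\ep k/2$, which by~\eqref{eq::McD} has probability at most $2e^{-\ep^2k/2}$. By independence, $\Pr(U\subseteq Z)\le 2^Ke^{-2k}$. Only $4^kk^{O(1)}$ sets $U$ fit in a ball of radius $6$, and $e^2>4$, so a union bound completes the proof.
\end{proof}

\section{Smoothing the degree error}\label{sec::smooth}

\begin{proof}[Proof of Lemma~\ref{lem::smooth}]
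Fix $w\in V$ and let $F(Y)=(T^4r_Y)(w)$. The event $v\in X$ is independent of $|N(v)\cap X|$, whose mean is $pk$. Hence $\mathbb E\,r_X(v)=0$ for every $v$, and $\mathbb EF(X)=0$.

Adding a vertex $z$ to $Y$, or removing it, changes $r_Y$ by at most $1$ at $z$, by at most $1/k$ at each neighbor of $z$, and nowhere else. It therefore changes $F(Y)$ by at most
\[ c(z)=T^4(w,z)+T^5(w,z). \]
Each step of a walk in $M$ adds or deletes one element of $[2k-1]$. In a closed walk of length $8$, the steps can be paired, in one of $105$ ways, so that paired steps use the same element. Thus at most $105(2k)^4$ such walks start at $w$, and
\[ \|c\|_2^2\le 4\,\|T^4(w,\cdot)\|_2^2=4\,T^8(w,w)=O(k^{-4}). \]
By~\eqref{eq::McD}, we have $|F(X)|\le\sqrt k\,\|c\|_2$ except with probability $2e^{-2k}$. So with probability $1-e^{-\Omega(k)}$ this holds for all of the at most $4^k$ choices of $w$.

Now let $Y$ be close to $X$. As $c$ vanishes outside the ball of radius $5$ around $w$, the Cauchy--Schwarz inequality gives
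\[ |F(Y)|\le|F(X)|+\sum_{z\in X\triangle Y}c(z)\le\big(k^{1/2}+k^{3/4}\big)\|c\|_2=O(k^{-5/4}).\qedhere \]
\end{proof}

\section{Extending a cut}\label{sec::extend}

We write $u+i$ and $u-j$ for $u\cup\{i\}$ and $u\setminus\{j\}$. Let $uv$ be an edge of $M$ with $u\subset v$. For $i\in[2k-1]\setminus v$ and $j\in u$, the sets
\[ u+i,\quad u,\quad v,\quad v-j,\quad v+i-j,\quad u+i-j \]
form a hexagon. We call the last two its \emph{far vertices}; different pairs $(i,j)$ have disjoint sets of far vertices. Any hexagon through $uv$ contains a path $u+i,\,u,\,v,\,v-j$, and only one other path of length $3$ joins the ends of this path. So every edge lies in exactly $(k-1)^2$ hexagons.

\begin{proof}[Proof of Lemma~\ref{lem::extend}]
Fix an edge $uv$ as above, and sets $I\subseteq[2k-1]\setminus v$ and $J\subseteq u$ of size at least $pk/5$. The number of pairs in $I\times J$ with both far vertices in $X$ is binomial with mean $p^2|I||J|\ge p^4k^2/25$. By~\eqref{eq::McD}, it is at least $p^4k^2/50$ except with probability $e^{-\Omega(k^2)}$. There are $e^{O(k)}$ choices of $uv$, $I$, and $J$, so we may assume this for all of them. The far vertices lie within distance $3$ of $u$. Hence, if $Y$ contains a set close to $X$, at least $p^4k^2/50-k^{3/2}\ge\gamma k^2$ of these pairs have both far vertices in $Y$, where $\gamma=p^4/100$.

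Let $\chi$ be a $2$-coloring of $Y$ with $b$ cut edges. For each $w\in W$, let $\chi^*(w)$ be a most frequent color of $\chi$ on $N(w)\cap Y$. At least $pk/4$ neighbors of $w$ in $Y$ have this color.

Consider a cut edge $uv$ of $\chi^*$, with $u\subset v$. Let $I$ be the set of $i\notin v$ with $u+i\in Y$ and $\chi(u+i)=\chi^*(u)$, and let $J$ be the set of $j\in u$ with $v-j\in Y$ and $\chi(v-j)=\chi^*(v)$. Both have size at least $pk/4-1\ge pk/5$. So for at least $\gamma k^2$ pairs $(i,j)\in I\times J$, the path
\[ v-j,\quad v+i-j,\quad u+i-j,\quad u+i \]
lies in $Y$. Its ends have different colors under $\chi$, so it contains a cut edge of $\chi$. Thus each cut edge of $\chi^*$ lies in at least $\gamma k^2$ hexagons that contain a cut edge of $\chi$. There are at most $bk^2$ such hexagons in all, each with six edges, so $\chi^*$ has at most $6b/\gamma$ cut edges.

Finally, change $\chi^*$ to agree with $\chi$ on $Y$. Each vertex that changes color meets at least $pk/4$ cut edges of $\chi$, so there are at most $8b/(pk)$ such vertices, and each creates at most $k$ new cut edges. The lemma follows with $C=6/\gamma+8/p$.
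\end{proof}

\section{Using the extended cut}\label{sec::use}

\begin{proof}[Proof of Theorem~\ref{thm::2-layers}(b)]
Take $C$ from Lemma~\ref{lem::extend} and set $\ep=\min\{p/4,\,1/(100C^2)\}$. Assume that $X$ satisfies part (a) and the conclusions of Lemmas~\ref{lem::smooth} and~\ref{lem::extend}. Given $A$ as in (b), let
\[ Y=(X\cup A)\setminus\big(Z\cup N(Z\cap L_k)\big)\qquad\text{and}\qquad G=N(A)\cap Y. \]
Then $A\subseteq Y\subseteq V\setminus Z$ and $G\subseteq(N(A)\cap X)\setminus N(Z)$, so it is enough to prove $|G|>|A|$.

We have $X\triangle Y\subseteq(A\setminus X)\cup Z\cup N(Z)$. A ball of radius $5$ contains at most $2K+Kk$ vertices of this union, so $Y$ is close to $X$. Each vertex lies in at least $k(k-1)$ such balls with centers in $V$, so double counting gives $|X\triangle Y|=o(|V|)$. A vertex $v\notin Z$ has at most $K$ neighbors in each of $A\setminus X$, $Z$, and $N(Z)$; for the last set, recall that $v$ shares at most one neighbor with each vertex of $Z$. Therefore
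\begin{equation}\label{eq::deg}
\big||N(v)\cap Y|-pk\big|\le\ep k+3K\le2\ep k\qquad\text{for all }v\in V\setminus Z .
\end{equation}
In particular, $r=r_Y$ satisfies $\|r\|_\infty\le2\ep$.

Color $A\cup G$ red and the rest of $Y$ blue. The cut edges are the $b$ edges between $G$ and $Y\setminus A$. We apply Lemma~\ref{lem::extend} twice. First we extend the coloring from $Y$ to $V\setminus Z$, which~\eqref{eq::deg} allows. Then we extend it from $V\setminus Z$ to $V$, which is allowed because every vertex has at least $k-K$ neighbors outside $Z$. The resulting red set $S$ satisfies
\[ S\cap Y=A\cup G\qquad\text{and}\qquad e(S,\overline S)\le C^2b. \]
Since $\overline S\supseteq Y\setminus(A\cup N(A))$, we have $|\overline S|\ge p|V|/3-o(|V|)\ge p|V|/4$. Lemma~\ref{lem::iso} now gives $|S|\le 8C^2b/p$. In particular $b>0$, as $S\supseteq A$ is nonempty.

Let $f=\mathbf 1_{S\cap L_{k-1}}-\mathbf 1_{S\cap L_k}$. Because $r$ vanishes outside $Y$, identity~\eqref{eq::count} reads
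\[ p\,(|G|-|A|)=\frac bk-\ip rf . \]
For each vertex $v$, the number $|f(v)+(Tf)(v)|$ is the fraction of the edges at $v$ that join $S$ to $\overline S$. Hence $\|f+Tf\|_1=2e(S,\overline S)/k$, and
\[ \|f-T^4f\|_1=\big\|(1-T+T^2-T^3)(f+Tf)\big\|_1\le\frac{8e(S,\overline S)}{k}\le\frac{8C^2b}{k}. \]
By the symmetry of $T$ and Lemma~\ref{lem::smooth},
\[ \ip rf=\ip{r}{f-T^4f}+\ip{T^4r}{f}\le2\ep\cdot\frac{8C^2b}{k}+O(k^{-5/4})\,|S|\le\frac{b}{2k}. \]
We conclude that $p\,(|G|-|A|)\ge b/(2k)>0$.
\end{proof}

\end{document}
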